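# Polylogs to all orders: a convergent equation of state and scaling functions for one-dimensional bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the pressure of the Lieb–Liniger gas can be expressed through polylog functions at every repulsive coupling $c$, temperature $T$ and chemical potential $\mu$. Guan and Batchelor (arXiv:1010.4842) found such an expression at strong coupling, to order $1/c^3$. We give every order in closed form, with an error bound that is uniform as $T\to0$. The series diverges at each $T>0$, and we determine its exact large-order behaviour. Multiplying its terms by explicit numerical weights nevertheless gives finite sums which converge to the exact pressure, density and compressibility for all $c>0$. The convergence is uniform from the vacuum through the quantum critical regime to the Tomonaga–Luttinger liquid. In particular, all corrections to the critical scaling functions are obtained and summed.

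## 1. Introduction

Bosons on a line with contact repulsion were solved by Lieb and Liniger [1]. Yang and Yang [2] reduced their thermodynamics to one nonlinear integral equation (see [3] for a proof). This thermodynamic Bethe ansatz (TBA) has been tested with cold atoms, both at weak coupling [4] and near the quantum critical point [5].

The TBA equation is usually solved numerically, and the analytic equations of state are tied to particular regimes. Guan and Batchelor [6] wrote the pressure in terms of polylogs to order $1/c^3$ and derived the leading scaling functions. Wang *et al* [7] applied this result to local pair correlations. Hard-core, virial and low-temperature expansions are given in [8–10]. The survey [11] covers six asymptotic regimes, but not the region of intermediate coupling and temperature. At $T=0$ the $1/c$ series is known to high order [12–14]. To our knowledge, it has not been established whether the finite-temperature series converges, or whether it determines the pressure away from strong coupling.

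Here we answer both questions. We obtain the general term (5) of the polylog series and a uniform error bound (12). Our main result is the weighted sum (14), which by (16) converges to the exact pressure at every coupling. Weights are needed because the series itself diverges, at the rate given in (22).

Three established ideas enter. The TBA can be expanded in trees [15, 16]. Divergent series can be summed by order-dependent mappings [17], with convergence proved for the anharmonic oscillator in [18]. Large orders follow from a dispersion relation in the coupling [19]. The new ingredients are an analytic continuation of the Yang–Yang pressure that is uniform in temperature, a mapping suited to its domain, and the calculation of its discontinuity at imaginary coupling.

## 2. Thermodynamics of one-dimensional bosons

With $\hbar=k_B=1$ and particle mass $1/2$, the Hamiltonian is

$$
\mathcal H=-\sum_i\frac{\partial^2}{\partial x_i^2}+2c\sum_{i<j}\delta(x_i-x_j),\qquad c>0. \tag{1}
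$$

Put $g=1/c$ and $\ell(v)=\ln(1+e^v)$, and write the dressed energy as $\epsilon(k)=k^2-\mu-u(k)$. The Yang–Yang equation and the pressure are

$$
u(k)=\int K_g(k-q)\,T\ell\big(-\epsilon(q)/T\big)\,dq,\qquad K_g(k)=\frac{g}{\pi(1+g^2k^2)}, \tag{2}
$$

$$
p=\frac1{2\pi}\int T\ell\big(-\epsilon(k)/T\big)\,dk=T^{3/2}P(x,\tau),\qquad x=\frac{\mu}{T},\quad \tau=\frac{\sqrt T}{c}. \tag{3}
$$

The natural momentum scale is $\Lambda=(\mu_++T)^{1/2}$, where $\mu_+=\max(\mu,0)$.

### The polylog series

Define $F_s(x)=-\mathrm{Li}_s(-e^x)/(2\sqrt\pi)$, so that $F_s'=F_{s-1}$. Termwise integration for $x<0$ and analytic continuation give

$$
\frac1{2\pi}\int k^{2J}\ell^{(d)}(x-k^2)\,dk=(\tfrac12)_J\,F_{J+3/2-d}(x), \tag{4}
$$

where $(\frac12)_J=\Gamma(J+\frac12)/\Gamma(\frac12)$.

We first solve (2) as a formal series $P=\sum_mP_m(x)\tau^m$. At $T=1$ the function $\psi=\ell(-\epsilon)$ obeys

$$
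\psi=\sum_{d\ge0}\frac{\ell^{(d)}(x-k^2)}{d!}\,(K_\tau*\psi)^d .
$$

Iteration produces a sum over rooted trees on $r$ labelled vertices, with weight $1/r!$ and a kernel on each edge. A vertex of degree $d$ carries $\ell^{(d-1)}$, except that the root carries $\ell^{(d)}$. By the Leibniz rule, summing over the choice of root amounts to applying $\partial_x$.

Since $\psi$ is even, the kernel may be replaced by

$$
\frac\tau\pi\sum_{i,j\ge0}(-\tau^2)^{i+j}\binom{2i+2j}{2i}k^{2i}q^{2j}.
$$

Every integral then has the form (4), and we find

$$
P_m=\partial_x\sum_{r=1}^{m+1}\frac{2^{r-1}}{r!}\sum_{\text{trees}}\ \sum_{\{j\}}\ \prod_{\text{edges }vw}(-1)^{j_{vw}+j_{wv}}\binom{2j_{vw}+2j_{wv}}{2j_{vw}}\prod_{v=1}^r(\tfrac12)_{J_v}F_{J_v+5/2-d_v}(x). \tag{5}
$$

Here the trees are unrooted with vertices $1,\dots,r$, and $d_v$ is the degree of $v$. Each edge carries two integers $j_{vw},j_{wv}\ge0$, and $J_v=\sum_wj_{vw}$. These are subject to $r-1+2\sum_vJ_v=m$. Thus $P_m$ is a polynomial in polylogs, beginning with $P_0=F_{3/2}$ and $P_1=2F_{1/2}F_{3/2}$.

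The constant term $\tau/\pi$ of the kernel only shifts $x$ to $A=x+2\tau P$. After this shift every edge has order at least $\tau^3$. Trees with at most three vertices therefore give

$$
\begin{aligned}
P=\partial_A\Big[&F_{5/2}-\tau^3F_{3/2}F_{5/2}+\tfrac32\tau^5\big(F_{3/2}F_{7/2}+F_{5/2}^2\big)\\
&+\tfrac12\tau^6\big(5F_{3/2}^2F_{5/2}+F_{1/2}F_{5/2}^2\big)-\tfrac{15}4\tau^7\big(F_{3/2}F_{9/2}+3F_{5/2}F_{7/2}\big)\\
&-\tfrac32\tau^8\big(6F_{3/2}^2F_{7/2}+9F_{3/2}F_{5/2}^2+F_{1/2}F_{5/2}F_{7/2}\big)\Big]+O(\tau^9),
\end{aligned}\tag{6}
$$

with all polylogs evaluated at $A$. The terms through $\tau^3$ are the equation of state of [6].

As a check, let $T\to0$ at $\mu>0$, where $T^sF_s(\mu/T)\to\mu^s/(2\sqrt\pi\,\Gamma(s+1))$. Let $n$ be the density, $\gamma=c/n$ and $\tilde\gamma=\gamma+2$. The Legendre transform of (6) gives the energy density

$$
E=\frac{\pi^2n^3\gamma^2}{3\tilde\gamma^2}\Big[1+\frac{32\pi^2}{15\tilde\gamma^3}-\frac{96\pi^4}{35\tilde\gamma^5}+\frac{368\pi^4}{45\tilde\gamma^6}+\frac{512\pi^6}{105\tilde\gamma^7}-\frac{4864\pi^6}{175\tilde\gamma^8}+\cdots\Big]. \tag{7}
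$$

This agrees through $\gamma^{-8}$ with equation (E1) of [13].

### The real solution

For the rest of this section fix $G\ge1$, choose units with $\Lambda=1$, and let $0<g\le G$. Then $T\le1$ and $\mu\le1$. All constants depend only on $G$.

Choose $U$ such that $\int K_G(q)\min(q^2,1+U)\,dq\ge2$. The same inequality then holds for $g\le G$. Following [2], iterate (2) from $u=0$. The iterates form an increasing sequence of even functions, each nonincreasing in $|k|$. They stay below $U$, because $T\ell(v/T)\le v_++1$ and

$$
1+\int K_g(q)(1+U-q^2)_+\,dq\le U .
$$

Their limit solves (2). It is the only bounded real solution, since $\int K_g=1$ and $\ell'$ is bounded away from 1 on every half-line $(-\infty,v]$.

Let $p^{(Q)}$ be the pressure when the integrals in (2) and (3) are restricted to $[-Q,Q]$, with $Q$ an integer. The restricted equation also has a unique bounded real solution. These solutions increase with $Q$, and by uniqueness they converge to $u$. Hence $p^{(Q)}\to p$, and for any $Q_0$

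$$
p=\sum_{Q\ge Q_0}D_Q,\qquad D_{Q_0}=p^{(Q_0)},\qquad D_Q=p^{(Q)}-p^{(Q-1)}\quad(Q>Q_0).
$$

### Continuation in the coupling

**Lemma.** *There are positive constants $Q_0,r_0,c_0,\eta,C$, depending only on $G$, with the following property. Each $D_Q$ extends holomorphically to chemical potentials $|\mu'-\mu|<\eta$ and to $g$ in*

$$
\mathcal D_Q=\{|g|<r_0/Q\}\cup\{\mathrm{Re}\,(1/g)>c_0\}\cup\big\{\mathrm{dist}\big(g,[\tfrac1{2c_0},G]\big)<\eta\big\}, \tag{8}
$$

*where it satisfies*

$$
|D_{Q_0}|\le C,\qquad |D_Q|\le Ce^{-Q^2/4T}\quad(Q>Q_0). \tag{9}
$$

The difficulty is that the branch points of $\ell(-\epsilon/T)$ approach the real axis as $T\to0$. We avoid them by letting the integration contour follow the Fermi points.

*Step 1: the integral.* Let $\bar u,\bar\epsilon$ be the real solution of the unrestricted equation at a coupling $\bar g\in[0,G]$, with $\bar u=0$ if $\bar g=0$. Put $b=1/(4G)$. By (2), $\bar u$ is holomorphic and bounded by a constant in $|\mathrm{Im}\,k|<b$. Also $\bar\epsilon'(k)\ge2k$ for $k\ge0$. Let $k_1=\sqrt{2U+4}$ and $Q\ge Q_0\ge\max(k_1,4)$.

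Let $B_Q$ be the Banach space of even bounded holomorphic functions on the rectangle $|\mathrm{Re}\,k|<Q+1$, $|\mathrm{Im}\,k|<b$. For $h\in B_Q$ real on the real axis, and $f$ bounded and holomorphic on the rectangle, set

$$
I[h,f]=\int_{-Q}^Qf(q)\,T\ell\Big(\frac{h(q)-\bar\epsilon(q)}T\Big)dq. \tag{10}
$$

We claim that $I$ extends holomorphically to a fixed complex ball $\|h\|<\delta$, with $|I|\le C\sup|f|$. The function $\ell$ is holomorphic off the cuts $\{iy:|y|\ge\pi\}$, being equal to $v+\ln(1+e^{-v})$ for $\mathrm{Re}\,v>0$. For $T\ge1/2$ no change of contour is therefore needed.

If $T<1/2$, then $\mu>1/2$, and $\bar\epsilon$ has one positive zero $k_F\in[2^{-1/2},\sqrt{1+U}]$. For real $w$ with $|w-k_F|\le1/2$ we have $\bar\epsilon'(w)\ge2/5$. So, for small $\delta$, the equation

$$
\bar\epsilon(k)-h(k)=\bar\epsilon(w)
$$

has a solution $k_h(w)$, holomorphic in $h$, with $|k_h-w|+|k_h'-1|\le C\|h\|$.

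Let $\chi$ equal 1 for $|w-k_F|\le1/4$, vanish for $|w-k_F|\ge1/2$, and be linear in between. In (10) substitute $q=w+\chi(w)(k_h(w)-w)$ for $w>0$, and its odd extension for $w<0$. For real $h$ this is an increasing change of variable.

Where $\chi=1$, the argument of $\ell$ becomes $-\bar\epsilon(w)/T$, which does not depend on $h$. Elsewhere $|\bar\epsilon(w)|\ge1/4$, so for small $\delta$ the argument stays at least $1/(8T)$ from the imaginary axis. The new integrand is thus holomorphic in $h$.

In both temperature ranges the integrand is at most $C\sup|f|$ for $|q|\le k_1$, and at most $Ce^{-q^2/2T}\sup|f|$ beyond. This proves the claim.

*Step 2: the equation.* In terms of $h=u-\bar u+\mu'-\mu$, the restricted equation at $(g,\mu')$ reads

$$
h=\Phi(h):=\mu'-\mu-\bar u+I[h,K_g(k-\cdot)].
$$

Define

$$
\mathcal Ah(k)=\int_{-Q}^QK_{\bar g}(k-q)\vartheta(q)h(q)\,dq,\qquad \vartheta=\ell'(-\bar\epsilon/T).
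$$

This is the derivative of $I[h,K_{\bar g}(k-\cdot)]$ at $h=0$, as is seen by taking $h$ real. We have $0<\vartheta<1$, and $\vartheta\le1/2$ for $|q|\ge k_1$. The norm of $\mathcal A$ on $L^\infty[-Q,Q]$ is therefore at most $\frac12+\frac1\pi\arctan(Gk_1)<1$. Since $\mathcal A$ maps this space into $B_Q$ with norm at most $C$, we get $\|(1-\mathcal A)^{-1}\|\le C$ on $B_Q$.

Step 1 and Cauchy's estimate give, for $\|h\|\le\delta/2$,

$$
\|\Phi(h)-\mathcal Ah\|\le C(\theta+\|h\|^2),\qquad \theta=|\mu'-\mu|+\sup|K_g-K_{\bar g}|+e^{-Q_0^2/2}. \tag{11}
$$

The supremum is over differences of points of the rectangle, and $C$ is independent of $Q$ and $Q_0$. For $Q>Q_0$ the same bound holds when the cutoff in $\Phi$ is $Q-1$.

By Cauchy's estimate again, there is a constant $\theta_0$ such that for $\theta<\theta_0$ the map

$$
h\mapsto(1-\mathcal A)^{-1}(\Phi(h)-\mathcal Ah)
$$

contracts a ball of fixed radius by a factor $1/2$. Its fixed point is holomorphic in $(g,\mu')$, and so is $p^{(Q)}=I[h,1]/2\pi$. Changing the cutoff from $Q-1$ to $Q$ alters the map and $I$ by $O(e^{-(Q-1)^2/2T})$. The fixed point changes by the same order, which gives (9).

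*Step 3: the domain.* Write $K_g(t)=\frac1{2\pi}\sum_\pm(c\pm it)^{-1}$, and take first $\bar g=0$. Then $\sup|K_g|\le|g|$ if $|g|<1/(6Q)$. Also $\sup|K_g|\le1/[\pi(\mathrm{Re}\,c-2b)]$ if $\mathrm{Re}\,c>2b$. Hence $\theta<\theta_0$ on the first two sets in (8), provided $r_0,\eta$ are small and $c_0,Q_0$ are large.

For $\bar g\in[1/(2c_0),G]$ and $g$ near $\bar g$, we have $\sup|K_g-K_{\bar g}|\le C|g-\bar g|$. This covers the third set after decreasing $\eta$.

All the regions used are discs centred on the real axis. For real $\mu'$ and $g>0$ the fixed points are real, so they agree by uniqueness. The local extensions therefore join into one function. ∎

## 3. Equation of state at arbitrary coupling

Write $p_m=T^{(m+3)/2}P_m(\mu/T)$. The Taylor coefficients of $p^{(Q)}$ at $g=0$ are given by the calculation leading to (5), with the moments (4) cut off. They tend to $p_m$ as $Q\to\infty$. Thus $p_m$ is the sum over $Q$ of the $m$th Taylor coefficients of the $D_Q$, and we may estimate each $D_Q$ separately.

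### The truncated series

Suppose a function is holomorphic in $|g|<r$, and is bounded by $S$ there and at a given point $g>0$. At that point it differs from its Taylor polynomial of degree $N-1$ by at most $3S(2g/r)^N$. For $g\le r/2$ this follows by summing the tail, and for $g>r/2$ by bounding each term.

Apply this to $D_Q$ with $r=r_0/Q$. By (9) the sum over $Q$ is controlled by

$$
\sum_QQ^Ne^{-Q^2/4T}\le\max_Q\big(Q^Ne^{-Q^2/8T}\big)\sum_Qe^{-Q^2/8}\le C(4NT/e)^{N/2}.
$$

Derivatives in $\mu$ follow from Cauchy's estimate in $\mu'$. Restoring units, we obtain the following.

**Theorem 1.** *For every $G$ there is a constant $C$ such that, for all $\mu$, $T>0$ and $c$ with $\Lambda\le Gc$, all $N\ge1$ and $j=0,1,2$,*

$$
\Big|\partial_\mu^j\Big(p-\sum_{m<N}\frac{p_m}{c^m}\Big)\Big|\le C^{N+1}\Lambda^{3-2j}\,\frac{(\Lambda^2+NT)^{N/2}}{c^N}. \tag{12}
$$

The case $N=4$ supplies an error bound for the order reached in [6], valid down to $T=0$. In the limit $T\to0$, (12) gives a convergent series at large $c$.

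### The weighted series

For an integer $N\ge1$ and a number $M>1$, put $\alpha=1-1/(M\sqrt N)$ and $\beta=1-1/\sqrt N$. Define

$$
\varphi(\lambda)=\frac1{\ln M}\ln\frac{1-\beta\lambda}{1-\alpha\lambda}=\sum_{j\ge1}\frac{\alpha^j-\beta^j}{j\ln M}\lambda^j,\qquad W_{N,m}=\sum_{j=0}^N[\lambda^j]\,\varphi(\lambda)^m, \tag{13}
$$

where $[\lambda^j]$ extracts a Taylor coefficient. The coefficients of $\varphi$ are positive and sum to 1, so $0\le W_{N,m}\le1$. The weights involve none of $c$, $T$ and $\mu$. Our equation of state is the finite sum

$$
\boxed{\;p^{[N]}=T^{3/2}\sum_{m=0}^NW_{N,m}\,P_m\Big(\frac\mu T\Big)\Big(\frac{\sqrt T}{c}\Big)^m\;} \tag{14}
$$

To estimate its error, fix $R\ge1$, take $\Lambda=1$ and $g\le R$, and use the lemma with $G=2R$. Put $a=g/\ln M$ and

$$
t(\zeta)=a\ln\big(1+(M-1)\zeta\big),
$$

so that $t(1)=g$. Choose $M_0\ge2$, depending only on $R$, so that for $M\ge M_0$

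$$
a<\min\Big(\frac{r_0}8,\ \frac1{4c_0},\ \frac{2\eta}\pi\Big).
$$

Consider the union of two discs

$$
\Omega_Q=\{|\zeta-1|\le1\}\cup\Big\{|\zeta|\le\frac{\varrho}{M-1}\Big\},\qquad \varrho=\min\Big(\frac12,\frac{r_0}{4aQ}\Big).
$$

We check that $t$ maps $\Omega_Q$ into $\mathcal D_Q$. On the small disc, $|t|\le2a\varrho<r_0/Q$.

On the large disc, for $\zeta\ne0$, write $t=a(X+iY)$. The inequality $\mathrm{Re}\,\zeta\ge0$ gives $|Y|<\pi/2$ and $e^X\cos Y\ge1$. Hence $Y^2\le2X$, and

$$
\mathrm{Re}\,\frac1t\ge\frac1{\mathrm{Re}\,t+2a}.
$$

If $\mathrm{Re}\,t\le1/(2c_0)$, then $t$ lies in the second set in (8). Otherwise it lies in the third, because $\mathrm{Re}\,t\le a\ln(2M)\le2g$ and $|\mathrm{Im}\,t|<\eta$. So $f(\zeta)=D_Q(t(\zeta))$ is holomorphic on a neighbourhood of $\Omega_Q$.

Now let $\omega=1-\alpha$ and $z(\lambda)=\omega\lambda/(1-\alpha\lambda)$. Since $\beta=1-M\omega$, we have $t(z(\lambda))=g\varphi(\lambda)$. The contribution of $D_Q$ to (14) is therefore $\sum_{j\le N}[\lambda^j]f(z(\lambda))$. Summing a geometric series gives

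$$
\sum_{j=0}^N[\lambda^j]\frac1{\zeta-z(\lambda)}=\frac1{\zeta-1}-\frac{(\alpha+\omega/\zeta)^N}{\zeta(\zeta-1)} .
$$

By Cauchy's formula, the contribution of $D_Q$ to $p-p^{[N]}$ is exactly

$$
\frac1{2\pi i}\oint_{\partial\Omega_Q}f(\zeta)\,\big[1+\omega(\zeta^{-1}-1)\big]^N\frac{d\zeta}{\zeta(\zeta-1)}. \tag{15}
$$

On this contour $|\zeta-1|\ge1$, which is equivalent to $\mathrm{Re}\,\zeta^{-1}\le1/2$. Both $|\zeta^{-1}|$ and $|\zeta^{-1}-1|$ are at most $M/\varrho$. Using $|1+y|^2\le\exp(2\,\mathrm{Re}\,y+|y|^2)$ and $N\omega^2M^2=1$, we find

$$
\big|1+\omega(\zeta^{-1}-1)\big|^N\le\exp\Big(-\frac{\sqrt N}{2M}+\frac1{2\varrho^2}\Big).
$$

Our choice of $M_0$ gives $1/\varrho\le Q$ and $1/(2\varrho^2)\le2+Q^2/8$. The contour has bounded length. By (9), the integral (15) is thus at most

$$
CMQ\,e^{-Q^2/8}\,e^{-\sqrt N/2M}.
$$

This is summable over $Q$, uniformly in $T\le1$ and in $\mu'$. We arrive at the main result.

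**Theorem 2.** *For every $R$ there are constants $C$ and $M_0$ such that, for all $\mu$, $T>0$ and $c>0$ with $\Lambda\le Rc$, all $M\ge M_0$, all $N\ge1$ and $j=0,1,2$,*

$$
\big|\partial_\mu^j\big(p-p^{[N]}\big)\big|\le C\Lambda^{3-2j}\,M\exp\Big(-\frac{\sqrt N}{2M}\Big). \tag{16}
$$

*In particular, with the single choice $M=\ln N$, the sums (14) and their first two $\mu$-derivatives converge to the exact pressure, density and compressibility for every $c>0$, $T>0$ and real $\mu$.*

The bound (16) survives the limit $T\to0$. The same weights therefore sum the ground-state series at every coupling.

## 4. Scaling functions and large-order behaviour

The critical point $\mu=T=0$ is approached by letting $\tau\to0$ at fixed $x$. By (12), the density and the compressibility $\kappa=\partial n/\partial\mu$ obey

$$
n=T^{1/2}\Big[\sum_{m<N}P_m'(x)\tau^m+O(\tau^N)\Big],\qquad \kappa=T^{-1/2}\Big[\sum_{m<N}P_m''(x)\tau^m+O(\tau^N)\Big], \tag{17}
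$$

uniformly for $x$ bounded above. The leading terms $F_{1/2}$ and $F_{-1/2}$ are the scaling functions of [6], with exponents $z=2$ and $\nu=1/2$. Formula (5) supplies all corrections to scaling, and (14) sums them for every $\tau$.

We now determine how fast these corrections grow. Set $T=1$, so that $g=\tau$, and let $x$ be complex and within distance 1 of a fixed real number. Constants may depend on that number.

### Solutions in the two half-planes

For $\mathrm{Re}\,\tau>0$, convolution with $K_\tau$ is the Fourier multiplier $e^{-|\xi|/\tau}$. This defines an operator $K^+_\tau$ for all $\tau\ne0$ with $\mathrm{Re}\,\tau\ge0$. For $\mathrm{Re}\,\tau\le0$ put $K^-_\tau=-K^+_{-\tau}$. Off the imaginary axis, both are convolution with the kernel in (2). Both are strongly continuous in $\tau$ and have norm at most 1 on the Sobolev space $H^1(\mathbb R)$.

Introduce spaces $\mathcal X$ and $\mathcal Y$ with norms

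$$
\|f\|_{\mathcal X}=\|(1+k^2)f\|_{H^1},\qquad \|f\|_{\mathcal Y}=\|f/(1+k^2)\|_{H^1}.
$$

Split $K^+=E_++E_-$, with kernels $(2\pi)^{-1}(1/\tau\mp ik)^{-1}$. Each part is a Fourier multiplier of modulus at most 1, and

$$
E_\pm f=\tau\Big[\frac1{2\pi}\int f\pm ikE_\pm f\mp iE_\pm(kf)\Big].
$$

It follows that, up to and including the imaginary axis,

$$
\|K^\pm f\|_{\mathcal Y}\le C|\tau|\,\|f\|_{\mathcal X}. \tag{18}
$$

If $\|u\|_{\mathcal Y}\le\delta$, then $|u|\le\delta(1+k^2)$. For small $\delta$, the function $v=x-k^2+u$ has $\mathrm{Re}\,v\le C-k^2/2$, and $|\mathrm{Im}\,v|\le2$ wherever $\mathrm{Re}\,v\ge-1$. So $u\mapsto\ell(v)$ is a bounded holomorphic map from this ball into $\mathcal X$, and is Lipschitz on a smaller ball.

By (18) and the contraction principle, there is $\rho>0$ such that the equations

$$
u^\pm=K^\pm\psi^\pm,\qquad \psi^\pm=\ell(x-k^2+u^\pm)
$$

have even solutions with $\|u^\pm\|_{\mathcal Y}=O(\tau)$ for $0<|\tau|\le\rho$ and $\pm\mathrm{Re}\,\tau\ge0$. They are holomorphic inside the half-discs and continuous up to the boundary.

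The equations show that $u^\pm$ is bounded in $H^1$, so $|\psi^\pm|\le Ce^{-k^2}$. Put $P^\pm=\frac1{2\pi}\int\psi^\pm=P_0+O(\tau)$. For real $x$ and $\tau>0$, uniqueness gives $P^+=P$.

### The discontinuity

Let $1/\tau=is$ with $s$ real. The two multipliers then differ by $2\cos s\xi$, so

$$
Jf:=(K^+-K^-)f=f(k+s)+f(k-s).
$$

Put $d=\psi^+-\psi^-$ and $w=u^+-u^-$. Then $w=K^+d+J\psi^-$ and $d=\vartheta w$, where now

$$
\vartheta=\int_0^1\ell'(x-k^2+u^-+yw)\,dy .
$$

Multiplication by $\vartheta$ is bounded from $\mathcal Y$ to $\mathcal X$. For small $\rho$, a Neumann series therefore solves $\sigma=\vartheta(1+K^+\sigma)$. The solution is even, with $|\sigma|\le Ce^{-k^2}$ and $\frac1{2\pi}\int\sigma=P_0'+O(\tau)$.

Since $K^+$ is symmetric,

$$
\int d=\int d\,(1+K^+\sigma)-\int\sigma K^+d=\int\sigma\,(w-K^+d)=\int\sigma J\psi^- .
$$

By evenness, the discontinuity is exactly

$$
\Delta:=P^+-P^-=\frac1\pi\int\sigma(k+\tfrac s2)\,\psi^-(k-\tfrac s2)\,dk. \tag{19}
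$$

The integrand is $O(e^{-s^2/2-2k^2})$, so up to an exponentially small relative error we may take $|k|\le|s|/4$. In this range $\ell(v)$ and $\ell'(v)$ may be replaced by $e^v$, again with exponentially small relative error.

Let $f$ be $\psi^\pm$ or $\sigma$. Split it smoothly into a part supported in $|q|\le|s|/8$ and a remainder of $H^1$ norm $O(e^{-s^2/C})$. At the points $k\pm s/2$, the first part meets only the nonsingular range $|t|\le7|s|/8$ of the kernel $\tau/[\pi(1-t^2/s^2)]$. There the kernel has derivative $O(\tau^2)$, and it equals $4\tau/3\pi$ at $t=\pm s/2$. At these points, therefore,

$$
K^\pm f=\frac{4\tau}{3\pi}\int f+O\big(\tau^2(1+|k|)\big).
$$

To this accuracy $u^\pm=\frac83\tau P_0$ and $K^+\sigma=\frac83\tau P_0'$. The Gaussian integral in (19) now gives

$$
\Delta=\frac{e^{2x}}{\sqrt{2\pi}}\,e^{1/2\tau^2}\big[1+B\tau+O(\tau^2)\big],\qquad B=\tfrac83\big(2F_{3/2}(x)+F_{1/2}(x)\big). \tag{20}
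$$

The exponential $e^{(2\mu+c^2/2)/T}$ is the Boltzmann factor of the two-body bound state of the attractive gas, continued to imaginary $c$.

### Large orders

Adding Cauchy's formulas for the two half-discs gives, for $0<\tau<\rho$,

$$
P^+(\tau)=\frac1{2\pi i}\oint_{|t|=\rho}\frac{P^\pm(t)\,dt}{t-\tau}-\frac1{2\pi i}\int_{-i\rho}^{i\rho}\frac{\Delta(t)\,dt}{t-\tau}. \tag{21}
$$

Expand $1/(t-\tau)$ in powers of $\tau$, with remainder $(\tau/t)^N/(t-\tau)$. The resulting asymptotic series must coincide with that of Theorem 1, first for real $x$ and then by analyticity for complex $x$. Hence

$$
P_m=-\frac{i^{-m-1}}{2\pi}\int_{-\rho}^{\rho}\frac{\Delta(iy)}{y^{m+1}}\,dy+O(\rho^{-m}).
$$

We insert (20) and use

$$
\int_0^\infty e^{-1/2y^2}y^{-m-1}\,dy=2^{m/2-1}\Gamma(m/2).
$$

By parity, the first term in the bracket of (20) contributes only to odd $m$, and the second only to even $m$. The same integral bounds the remainder, because $|t-\tau|\ge|t|$ on the imaginary axis. This proves the last result.

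**Theorem 3.** *As $j\to\infty$, locally uniformly in $x$,*

$$
\begin{aligned}
P_{2j+1}(x)&=(-1)^j\,\frac{e^{2x}}{2\pi}\,(2j-1)!!\,\big[1+O(j^{-1})\big],\\
P_{2j+2}(x)&=(-1)^j\,\frac{e^{2x}}{2\pi}\,(2j-1)!!\,\big[B(x)+O(j^{-1/2})\big].
\end{aligned}\tag{22}
$$

*The $1/c$ series therefore has zero radius of convergence for every $T>0$ and every $\mu$. For $0<\tau\le\rho/2$, keeping its first $N$ terms leaves an error in $P$ of at most $C(\sqrt2\,\tau)^N\Gamma(N/2)$. At $N=\lfloor c^2/T\rfloor$ this is $O(\tau e^{-c^2/2T})$.*

The estimates hold for complex $x$ and may be differentiated. The odd coefficients of $n$ and $\kappa$ in (17) thus follow the same law with extra factors 2 and 4, and these series diverge too. Formula (22) also shows that the growth $(NT)^{N/2}$ in (12) cannot be removed.

As a check, the two-vertex tree contributes

$$
\frac{e^{2x}}{2\sqrt{2\pi}}\,e^{1/2\tau^2}\,\mathrm{erfc}\Big(\frac1{\sqrt2\,\tau}\Big)
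$$

to the second virial term. Its coefficient of $\tau^{2j+1}$ is exactly the leading factor in the first line of (22). Theorem 3 shows that this two-body growth persists unchanged at any fugacity. The surrounding gas first appears in the even orders, through $B$.

## 5. Concluding remarks

The polylog equation of state of [6] consists of the first four orders of the series (5). We have bounded the error of every truncation uniformly in temperature, and found that at $T>0$ the series diverges at the rate (22). The weighted sums (14) still converge to the exact thermodynamics, including at the intermediate couplings and temperatures that lie between the known asymptotic regimes.

We have not optimized the constants, and we have made no numerical tests. The lower limit $M_0$ provided by the proof grows rapidly with $R$, so many terms may be needed at weak coupling. For hand calculations at strong coupling, (6) is the convenient form.

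The proof of Theorem 2 uses only the domain (8) and the bounds (9). It would carry over to multi-component gases if an analogous decomposition were established. Their infinitely many string equations make this a separate problem, which we leave open.
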